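\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\title{Tight bounds on adaptive and multi-round group testing estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal constant factor, the number of adaptive group tests needed to estimate the number of defective items. The result holds for every population size $n$, every bound $D$ on the number of defectives, every relative error $\eps\le 1/10$ and every failure probability $\delta\le 1/3$. For exact counting we also find the leading constant: the answer is $(1+o(1))D\log_2\min\{D/\delta,n/D\}$. These results close gaps left by Bshouty et al.\ (2018, 2020). We then determine the complexity with any fixed number $r$ of rounds, whenever $\eps^{-2}\ln(1/\delta)\le n^{1/4}$. The benefit of a round depends on the confidence. At constant accuracy the complexity is $\Theta((\log n)^{1/r})$ for $\delta=1/3$, but $\Theta((\log n)^{1+1/(2^r-1)})$ for $\delta=1/n$.
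\end{abstract}

\section{Introduction}
In \emph{group testing}, an unknown subset $I$ of $n$ items is defective, and a query asks whether a chosen set of items meets $I$. We study the problem of estimating $d=|I|$. It appears in prevalence estimation, in approximate counting with emptiness oracles \cite{Sto,RT}, and in estimating the size of a radio network \cite{CZY,BKK}. An \emph{$(\eps,\delta)$-estimator} is a randomized algorithm whose output $\hat d$ satisfies $|\hat d-d|\le\eps d$ with probability at least $1-\delta$ on every allowed input. Throughout the paper,
\[
\eps\le 1/10,\qquad \delta\le 1/3,\qquad \ell=\ln(1/\delta),\qquad w=\ell/\eps^2 .
\]

Bshouty, Cheung, Harcos, Hatami and Ostuni \cite{BCH} proved that a non-adaptive estimator needs $\Omega(\log n)$ queries for constant $\eps$ and $\delta$. This matches the algorithm of \cite{Bsh} and confirms a conjecture of Damaschke and Sheikh Muhammad \cite{DM}. We ask what estimation costs when accuracy, confidence and adaptivity are all allowed to vary.

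Consider first adaptive algorithms, under the promise $d\le D$. The algorithms of \cite{FJO,BBH,BKK} use $O(\log\log n+w)$ queries, in some cases with a further term $\tilde O(\ell)$. Bshouty et al.\ \cite{BBH} proved the lower bound $\Omega(\log\log D+\ell/\eps)$ in a range of $\delta$. Reductions from Gap-Hamming, as used by Chen, Zhou and Yu \cite{CZY}, account for the dependence on $\eps^{-2}$ when $\delta$ is constant and $D$ is large. For exact counting, Bshouty et al.\ \cite{BHB} improved an algorithm of Cheng \cite{Che} to $(1+o(1))D\log(D/\delta)$ queries. Their lower bound is about $D\log(1/\delta)$. The missing term $D\log D$ is the main term whenever $\delta=D^{-o(1)}$.

Let $T(n,D,\eps,\delta)$ be the least worst-case number of queries of an adaptive $(\eps,\delta)$-estimator under the promise $d\le D$. The choice $\eps=1/(3D)$ is already exact counting, so smaller values need not be considered.

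\begin{theorem}\label{thm:adaptive}
For all $D\le n$, $1/(3D)\le\eps\le 1/10$ and $\delta\le 1/3$,
\[
T(n,D,\eps,\delta)=\Theta\left(\log\log D+\min\left\{D\log\frac{2n}{D},\ \frac{\ell}{\eps}+D\log\Big(1+\frac wD\Big)\right\}\right).
\]
\end{theorem}

Without a promise, the formula reads $\Theta(\log\log n+\min\{n,w\})$. When $w$ is much larger than $D$, the formula is of the order of the cost of \emph{finding} $D$ defectives in a smaller population. The next theorem shows that this comparison is accurate to first order.

\begin{theorem}\label{thm:sharp}
\textup{(a)} If $D\to\infty$ and $n/D\to\infty$, then uniformly in $\delta\le 1/3$, exact counting has query complexity
\[
(1+o(1))\,D\log_2\min\{D/\delta,\ n/D\}.
\]
\textup{(b)} If $\delta\le1/3$ is fixed, $\eps\ge 1/(3D)$ and $\min\{n,\eps^{-2}\}/D\to\infty$, then
\[
T(n,D,\eps,\delta)=(1+o(1))\,D\log_2\frac{\min\{n,\eps^{-2}\}}{D}.
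\]
\end{theorem}

For example, if $n\le D^2$ and $n/D\to\infty$, then counting the defectives with success probability $2/3$ is asymptotically as expensive as identifying all of them without error.

We next limit the adaptivity. An \emph{$r$-round} algorithm submits its queries in $r$ batches, each of which may depend on the answers to earlier batches. Let $T_r(n,\eps,\delta)$ be the least total number of queries of an $r$-round estimator, with no promise on $d$.

\begin{theorem}\label{thm:rounds}
Fix $r\ge1$, let $L=\ln n$, and suppose $w\le n^{1/4}$. Then
\[
T_r(n,\eps,\delta)=\Theta_r\left(w+\max_{0\le j\le r-1}\left(L\,w^{2^j}\ell^{\,2^j-1}\right)^{1/(2^{j+1}+r-j-2)}\right).
\]
\end{theorem}

The case $r=1$ is $\Theta(wL)$, which contains the constant-factor lower bound of \cite{BCH} for classical queries. For two rounds the answer is
\[
\Theta\big(w+(wL)^{1/2}+(w^2\ell L)^{1/3}\big).
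\]
For constant $\eps$, the answer is $\Theta_r(L^{1/r})$ when $\delta$ is constant, and $\Theta_r(\ell\,L^{1/(2^r-1)})$ when $\ell\ge L$. Thus, for $\delta=1/n$, one, two and three rounds cost $\log^2n$, $\log^{4/3}n$ and $\log^{8/7}n$ queries. Repeating an algorithm and taking the median is not optimal for any $r\ge2$.

\subsection{Sprinkling and shrinking windows}
The main obstacle to a lower bound is that overlapping positive queries make the items dependent. We avoid this dependence by \emph{sprinkling}, a standard device from random graph theory: the defective set is generated in layers. A query that meets the first layer says nothing about the later ones.

For Theorems \ref{thm:adaptive} and \ref{thm:sharp}, the first layer is a random $k$-set. After $T$ queries, about a $2^{-T/k}$ fraction of the items, or more, lies only in queries that meet this layer. The count behind this statement is related to the deterministic lower bound of \cite{BBH}. On these items the second layer remains independent of everything the algorithm has seen, and its fluctuations force an error.

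For Theorem \ref{thm:rounds}, we let the defective set grow over time and use one layer per round. As in \cite{BCH}, the scale of $d$ is random, and a query is informative only near its own scale. We maintain a window of scales on which all the answers so far agree. A round of $K$ queries can shrink a window of length $m$ only to about
\[
\max\{m/K,\ \sqrt{\ell m/K}\}.
\]
The first term is the spacing between the scales of the queries. The second arises because several queries can be misleading at once, with probability more than $\delta$. Iterating the square root produces the exponent $1/(2^r-1)$. Exponents of a similar shape occur for batched bandits \cite{PRCS}.

\paragraph{Overview.}
Section \ref{sec:prelim} collects the probabilistic tools. Section \ref{sec:adaptive} proves the lower bounds in Theorems \ref{thm:adaptive} and \ref{thm:sharp}, and Section \ref{sec:rounds} proves the one in Theorem \ref{thm:rounds}. Section \ref{sec:remarks} contains some remarks. The matching algorithms are in Appendix \ref{app:upper}.

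\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The items are $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. A query is \emph{positive} if it meets the defective set. The \emph{transcript} is the sequence of answers. An algorithm with a budget of $T$ queries is stopped after $T$ queries on every input, including inputs outside the promise. In a lower bound against a distribution of inputs, we fix the random seed by averaging.

The median of $N$ independent runs of an estimator fails with probability at most $(4\delta(1-\delta))^{N/2}\le\delta^{N/20}$. The runs can share their rounds. Hence we may multiply $\ell$ by any constant at a constant-factor cost in queries. We call this \emph{amplification}. Every estimator makes at least one query, so additive constants can be absorbed in lower bounds up to constant factors.

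\subsection{Binomial distribution}
We use the Chernoff bound $\Pr(|B-\E B|>\eps\,\E B)\le2\exp(-\eps^2\,\E B/3)$ for binomial $B$, and the following estimate.

\begin{lemma}\label{lem:binomial}
Let $f$ be the mass function of $\mathrm{Bin}(N,p)$, where $p\le1/100$. Let $t\ge1$ be an integer and suppose $\nu=Np\ge1600t$. Then
\[
\sum_{|j-\nu|\le10\sqrt\nu}\min\{f(j),f(j+t)\}\ge0.99\exp\left(-C\Big(\frac t{\sqrt\nu}+\frac{t^2}\nu\Big)\right).
\]
\end{lemma}
\begin{proof}
We have
\[
\frac{f(i+1)}{f(i)}=\Big(1-\frac{i-\nu}{N(1-p)}\Big)\frac{\nu}{i+1}.
\]
If $|i-\nu|\le\nu/2$, the logarithm of this ratio is at most $C(|i-\nu|+1)/\nu$ in absolute value. For $j$ in the range of summation and $j\le i<j+t$, we have $|i-\nu|\le10\sqrt\nu+t\le\nu/2$. Multiplying the ratios gives $f(j+t)\ge f(j)\exp(-C(t/\sqrt\nu+t^2/\nu))$. By Chebyshev's inequality, the range of summation has probability at least $0.99$.
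\end{proof}

\subsection{Relative entropy of transcripts}
The Bretagnolle--Huber inequality \cite{BH} states that, for probability measures $P,P'$ and any event $S$,
\begin{equation}\label{eq:BH}
P(S)+P'(S^c)\ge\tfrac12\exp(-\KL(P\|P')).
\end{equation}

\begin{lemma}\label{lem:scan}
Fix the status of some of the items. Let the others be independently defective, all with probability $p$ or all with probability $p'$, where $p\le p'\le\min\{1/2,(1+\theta)p\}$. Let $P,P'$ be the resulting laws of the transcript of a deterministic adaptive algorithm. Let $Z$ count the positive queries that contain none of the fixed defectives. Then $\KL(P\|P')\le2\theta^2\,\E_pZ$.
\end{lemma}
\begin{proof}
Answer each query as follows. If it contains a known defective, answer immediately. Otherwise, inspect its unknown items one at a time until a defective is found or none remain. The transcript is a function of the inspections.

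Let $N$ be the number of inspections. Each one is a fresh Bernoulli trial, with relative entropy at most $(p'-p)^2/(p'(1-p'))\le2\theta^2p$. The chain rule gives $\KL(P\|P')\le2\theta^2p\,\E_pN$. Finally, $p\,\E_pN$ is the expected number of defectives found, and at most $Z$ are found.
\end{proof}

We will also use the elementary inequality
\begin{equation}\label{eq:sep}
(1+\eps)^2<(1+5\eps)(1-\eps)^2\qquad(0<\eps\le1/10).
\end{equation}

\section{Proof of Theorems \ref{thm:adaptive} and \ref{thm:sharp}: lower bounds}\label{sec:adaptive}
Fix an $(\eps,\delta)$-estimator with at most $T$ queries for the promise $d\le D$. The assumptions on $\eps$ imply $D\ge4$. Put
\[
t=\lfloor2\eps D\rfloor+1,\qquad\text{so that}\qquad 2\eps D<t\le5\eps D.
\]
No output is correct for both of the sizes $u$ and $u+t$ if $u+t\le D$.

For a deterministic algorithm and sets $A,J\subseteq[n]$, run the algorithm on $A\cup J$. Let $F=F(A,J)$ be the complement of the union of those of its queries that miss $A$. Then $A\subseteq F$. Changing $J$ inside $F$ changes neither the transcript nor $F$.

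\begin{lemma}\label{lem:survivors}
Let $A$ be a uniformly random $k$-set, and let $\mu=2^{-(T+5)/k}$. For every fixed $J$,
\[
\Pr(|F|<\mu n)\le1/32.
\]
\end{lemma}
\begin{proof}
For each query, record whether it meets $A$. Since $J$ is fixed, these bits determine the transcript and $F$. So $F$ has at most $2^T$ possible values. A fixed set of size less than $\mu n$ contains $A$ with probability at most $\mu^k$. The union bound gives $2^T\mu^k=1/32$.
\end{proof}

We use the lemma in two ways. The first is effective when $\delta$ is very small.

\begin{proposition}\label{prop:few}
If $\ell\ge6t$, then $T+5\ge c\min\{D\log(2n/D),\ \ell/\eps\}$.
\end{proposition}
\begin{proof}
Take $k=\lfloor D/4\rfloor\ge D/7$ and $J=\emptyset$. If $\mu n<0.7D$, then $T+5\ge k\log(n/(0.7D))\ge cD\log(2n/D)$. So assume $\mu n\ge0.7D$.

Let $S$ be a uniformly random $t$-subset of $[n]\setminus A$, and note that $k+t\le0.7D$. Fix a seed for which the failure probabilities on $A$ and on $A\cup S$ sum to at most $2\delta$. When $|F|\ge\mu n$, the number $N=|F\setminus A|$ is at least $t$ and at least $0.64\mu n$. In that case
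\[
\Pr(S\subseteq F\mid A)\ge\binom Nt\Big/\binom nt\ge\Big(\frac N{en}\Big)^t\ge(\mu/5)^t.
\]
If $S\subseteq F$, the two inputs have the same transcript, and the output is wrong for one of them. Hence $\delta\ge(\mu/5)^t/4$.

Since $\ln4+t\ln5\le3t\le\ell/2$, we get $\ln(1/\mu)\ge\ell/(2t)$. Therefore $T+5=k\log(1/\mu)\ge c\ell/\eps$.
\end{proof}

The second use keeps the leading constant.

\begin{proposition}\label{prop:sprinkle}
Let $1\le k<D$ and $s=D-k$. Then
\[
T+5\ge k\log\min\left\{\frac n{2k},\ \frac{s\min\{t,\ell\}}{Ct^2}\right\}.
\]
If $t=1$, the second entry of the minimum can be replaced by $s/(C\delta)$.
\end{proposition}
\begin{proof}
Let $A$ be a uniform $k$-set. Independently, put each item in $J$ with probability $p=s/(100n)$. The defective set is $I=A\cup J$. Fix a seed for which
\[
\Pr(|I|\le D\text{ and the output is wrong})\le\delta.
\]
Let $\mu$ be as in Lemma \ref{lem:survivors}. If $\mu n<2k$, the first entry of the minimum gives the claim. So assume $\mu n\ge2k$, and set
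\[
N=\lceil\mu n/2\rceil,\qquad \nu=Np,\qquad\text{so that}\qquad \mu s/200\le\nu\le s/100.
\]
It suffices to prove that $\nu\le Ct^2/\min\{t,\ell\}$, and that $\nu\le C\delta$ if $t=1$.

If $|F|\ge\mu n$, let $F'$ consist of the first $N$ items of $F\setminus A$. Call the outcome \emph{good} if $|F|\ge\mu n$ and $|J\setminus F'|\le s/2$. By Lemma \ref{lem:survivors} and Markov's inequality for $|J|$, this has probability at least $1-1/32-1/50>0.94$.

Condition on $A$, $F$ and $J\setminus F'$ in a good outcome. This fixes the output. Given $A$, the event $F=F_0$ depends only on $J\setminus F_0$. So the items of $F'$ are still independently defective with probability $p$. Thus $|I|=u+B$, where $u\le k+s/2$ is fixed and $B\sim\mathrm{Bin}(N,p)$. Let $f$ be the mass function of $B$.

Suppose $\nu\ge1600t$; otherwise the first assertion about $\nu$ already holds. For $|j-\nu|\le10\sqrt\nu$ we have $j+t\le3\nu\le s/2$. Hence both sizes $u+j$ and $u+j+t$ obey the promise, and the output is wrong for at least one of them. Each size occurs in at most two such pairs. With $z=t/\sqrt\nu$, Lemma \ref{lem:binomial} gives
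\[
\delta\ge0.94\cdot\tfrac12\cdot0.99\,e^{-C(z+z^2)}\ge0.46\,e^{-C(z+z^2)}.
\]
Since $\ell\ge\ln3$, we have $\ell+\ln0.46\ge0.29\ell$. Thus $z+z^2\ge c\ell$. As $\ell\ge1$, this implies $z^2\ge c\ell$, that is, $\nu\le Ct^2/\ell$.

Finally, let $t=1$. We have just shown that $\nu\le C$. Hence $f(0)\ge e^{-2\nu}\ge c$ and $f(1)\ge\nu f(0)$. The sizes $u$ and $u+1$ obey the promise, because $u<D$. Therefore $\delta\ge0.94\min\{f(0),f(1)\}\ge c\nu$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:sharp}]
Fix $0<\eta<1/2$, and apply Proposition \ref{prop:sprinkle} with $s=\lceil\eta D\rceil$. In both parts $D\to\infty$, so $k=(1-\eta-o(1))D$. In part (a) we have $t=1$, and the second entry of the minimum is at least $\eta D/(C\delta)$. In part (b) it is at least $\eta/(C\eps^2D)$. This gives each claimed bound with the factor $1-\eta-o(1)$. Now let $\eta\to0$.
\end{proof}

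\begin{proof}[Proof of the lower bound in Theorem \ref{thm:adaptive}]
The term $\log\log D$ is known \cite{FJO,BBH}, and the proof is short. Take $m=\lfloor\log D\rfloor+1$ inputs of sizes $1,2,4,\dots$. Some seed succeeds on at least $2m/3$ of them, and these need different outputs. Hence $2^T\ge2m/3$.

Write $G=D\log(2n/D)$ and $H=\ell/\eps+D\log(1+w/D)$. We must show that $T=\Omega(\min\{G,H\})$. By amplification, assume $\ell\ge5$.

Suppose first that $D\ge24w$, so that $H=O(w)$. Make the items independently defective with probability $p=D/(4n)$, or with probability $p'=(1+5\eps)p$. In either case, the Chernoff bound shows that $|I|$ is within relative error $\eps$ of its mean, except with probability $\delta$. It then obeys the promise. By \eqref{eq:sep}, the estimator distinguishes the two cases with errors summing to at most $4\delta$. Lemma \ref{lem:scan} and \eqref{eq:BH} give
\[
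4\delta\ge\tfrac12\exp(-50\eps^2T),
\]
and so $T\ge w/100$.

Now suppose $D<24w$. Amplifying again, we may assume that $w/D$ exceeds any fixed constant. Apply Proposition \ref{prop:sprinkle} with $k=\lfloor D/4\rfloor$. Here $n/(2k)\ge2n/D$ and $s\ge3D/4$.

If $\ell<6t$, the second entry of the minimum is at least $cw/D\ge(1+w/D)^{1/2}$. Hence
\[
T+5\ge c\min\{G,\ D\log(1+w/D)\}.
\]
This suffices, because $\ell/\eps<30D$.

If $\ell\ge6t$, the second entry is at least $c_0/\eps$ for an absolute constant $c_0$. Together with Proposition \ref{prop:few}, this shows that either $T+5\ge cG$, or
\[
T+5\ge c\big(\ell/\eps+D\max\{0,\log(c_0/\eps)\}\big).
\]
The last expression is $\Omega(H)$. Indeed, $D\le\ell/\eps$, and
\[
D\log\Big(1+\frac wD\Big)\le D\log\Big(1+\frac\ell{\eps D}\Big)+D\log\Big(1+\frac1\eps\Big)\le\frac{2\ell}\eps+D\log\Big(1+\frac1\eps\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:rounds}: lower bound}\label{sec:rounds}
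We first rewrite the formula as a recursion. For $K\ge w$, define
\begin{equation}\label{eq:rec}
m_0(K)=L,\qquad m_i(K)=\max\Big\{1,\ \frac{m_{i-1}(K)}K,\ \sqrt{\frac{\ell\,m_{i-1}(K)}K}\Big\}.
\end{equation}
Since $K\ge100\ell$, the numbers $m_i(K)$ are non-increasing in $i$. They are also non-increasing in $K$. Let $K^*$ be the least $K\ge w$ with $K\ge w\,m_{r-1}(K)$.

The maps $m\mapsto m/K$ and $m\mapsto\sqrt{\ell m/K}$ are increasing, and both send $1$ below $1$. Applying the first before the second gives a larger result than the opposite order. Therefore
\[
m_{r-1}(K)=\max\Big\{1,\ \max_{0\le j\le r-1}\Big(\frac\ell K\Big)^{1-2^{-j}}\Big(\frac L{K^{r-1-j}}\Big)^{2^{-j}}\Big\}.
\]
Solving $K\ge w\,m_{r-1}(K)$ term by term gives
\[
K^*=\max\Big\{w,\ \max_{0\le j\le r-1}\big(L\,w^{2^j}\ell^{\,2^j-1}\big)^{1/(2^{j+1}+r-j-2)}\Big\}.
\]
So Theorem \ref{thm:rounds} asserts that $T_r=\Theta_r(K^*)$.

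Fix an $r$-round estimator with at most $T$ queries. We may assume that $n$ is large in terms of $r$, since otherwise $K^*$ is bounded. By amplification, we may assume $\ell\ge4(r+2)$. The only consequences of $w\le n^{1/4}$ that we need survive this step:
\begin{equation}\label{eq:range}
\eps^2\ge n^{-1/4},\qquad\eps^2\sqrt n\ge12\ell .
\end{equation}

Theorem \ref{thm:adaptive} gives $T=\Omega(w)$, so $K=\max\{T,w\}$ satisfies $K=O(T)$. It is enough to show that
\begin{equation}\label{eq:goal}
K\ge c_r\,w\,m_{r-1}(K)
\end{equation}
for some $0<c_r\le1$, because monotonicity then gives $K/c_r\ge K^*$. As $K\ge w$, we may assume that $m_{r-1}(K)$ exceeds a large constant depending on $r$.

For a small constant $\kappa=\kappa(r)<1$, to be chosen below, set
\[
\rho_0=L/4,\qquad\rho_i=\kappa\max\{\rho_{i-1}/K,\ \sqrt{\ell\rho_{i-1}/K}\}\quad(1\le i<r).
\]
By induction, $\rho_i\ge\kappa^im_i(K)/4$. We can therefore assume that every $\rho_i$ is at least $8$. Also $\rho_i\le\rho_{i-1}/10$.

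\subsection{The hard inputs}
Give each item $v$ an independent exponential random variable $X_v$ of mean $1$. For real $y$, let
\[
I(y)=\{v:X_v\le e^y/n\}.
\]
These sets increase with $y$. Their mean size is $M(y)=n(1-\exp(-e^y/n))$.

Set $a_0=L/2$. Independently of the $X_v$, choose $a_i$ uniformly from $[a_{i-1}+1,\ a_{i-1}+\rho_{i-1}/2]$ for $i=1,\dots,r$. The conditional density of $a_i$ is at most $4/\rho_{i-1}$. For $i<r$, put $b_i=a_i+\rho_i$. The \emph{windows} $[a_i,b_i]$ are nested, and the last one contains both
\[
y=a_r+1\qquad\text{and}\qquad y'=y+5\eps.
\]

Since $L/2\le y<y'\le3L/4$, inequality \eqref{eq:range} gives $M(y)\ge\sqrt n/2$ and
\[
M(y')/M(y)\ge e^{5\eps}(1-\eps^2/2)\ge1+5\eps.
\]
Say that the estimator \emph{errs at} $z$ if its output on $I(z)$ lies outside $[(1-\eps)^2M(z),(1+\eps)^2M(z)]$. By \eqref{eq:sep}, the intervals for $y$ and $y'$ are disjoint. By the Chernoff bound and \eqref{eq:range}, each error has probability at most $2\delta$. Fix a seed for which
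\begin{equation}\label{eq:errors}
\Pr(\text{error at }y)+\Pr(\text{error at }y')\le4\delta.
\end{equation}

We define events $\mathcal E_0\supseteq\dots\supseteq\mathcal E_{r-1}$. On $\mathcal E_i$, the first $i$ rounds will have the same transcript on all inputs $I(z)$ with $z\in[a_i,b_i]$. The event $\mathcal E_0$ always holds. On $\mathcal E_{i-1}$, the queries of round $i$ are the same throughout the window $[a_{i-1},b_{i-1}]$. Let $\mathcal E_i$ be the event that $\mathcal E_{i-1}$ holds and every one of these queries that misses $I(a_i)$ also misses $I(b_i)$.

Let $\mathcal H_i$ record $a_0,\dots,a_i$ and $I(a_0),\dots,I(a_i)$. On $\mathcal E_i$, let $N_i$ be the union of the negative queries of the first $i$ rounds. Call the items outside $I(a_i)\cup N_i$ \emph{live}. Given $\mathcal H_i$, the event $\mathcal E_i$ imposes only lower bounds on the variables $X_v$ with $v\in N_i$. Hence, conditionally on $\mathcal H_i$ and $\mathcal E_i$:
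\begin{itemize}
\item no item of $N_i$ belongs to $I(b_i)$;
\item for live $v$, the variables $X_v-e^{a_i}/n$ are independent exponentials of mean $1$.
\end{itemize}

\subsection{The first $r-1$ rounds}
\begin{lemma}\label{lem:window}
If $\kappa$ is small enough in terms of $r$, then for $1\le i<r$,
\[
\Pr(\mathcal E_i\mid\mathcal H_{i-1},\mathcal E_{i-1})\ge\tfrac12e^{-\ell/(4r)}.
\]
\end{lemma}
\begin{proof}
Write $m=\rho_{i-1}$ and $\rho=\rho_i$. A query that meets $I(a_{i-1})$, or that has no live item, has a constant answer on the current window. Discard these queries. Replace each remaining query $Q$ of round $i$ by its live part, and set $z_Q=\ln(n/|Q|)$.

Fix $a_i$. Call $Q$ \emph{large} if $z_Q\le b_i$, and \emph{small} otherwise. The event $\mathcal E_i$ holds if both of the following do:
\begin{enumerate}
\item every large query meets $I(a_i)$;
\item no small query meets $I(b_i)\setminus I(a_i)$.
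\end{enumerate}
Since $a_i\ge a_{i-1}+1$, a query $Q$ meets $I(a_i)$ with probability at least $1-\exp(-e^{a_i-z_Q}/2)$. These events are increasing in the independent indicators of $I(a_i)$. By Harris's inequality \cite{Har}, the probability of the first condition is at least the product of these bounds over the large queries.

Given any value of $I(a_i)$, memorylessness shows that the second condition has probability at least $\exp(-\sum_{Q\text{ small}}e^{b_i-z_Q})$. Thus the probability of $\mathcal E_i$, given $a_i$, is at least $e^{-\Sigma}$, where
\[
\Sigma=\sum_Q\psi(z_Q-a_i),\qquad
\psi(u)=\begin{cases}-\ln\big(1-\exp(-e^{-u}/2)\big)&u\le\rho,\\ e^{\rho-u}&u>\rho.\end{cases}
\]
We have $\psi(u)\le Ce^u$ for $u\le0$, and $\psi(u)\le u+\ln4$ for $0\le u\le\rho$. Consequently
\[
\int_0^\rho\psi\le\rho^2,\qquad\int_{\mathbb R\setminus[0,\rho]}\psi\le C.
\]

Now average over $a_i$. Its density is at most $4/m$, and there are at most $K$ queries.

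If $\rho=\kappa\sqrt{\ell m/K}$, then $\E\Sigma\le CK\rho^2/m=C\kappa^2\ell$.

If $\rho=\kappa m/K$, the probability that some $z_Q-a_i$ lies in $[0,\rho]$ is at most $4K\rho/m=4\kappa$. The terms with $z_Q-a_i\notin[0,\rho]$ have expected sum at most $CK/m=C\kappa/\rho\le C\kappa$.

In both cases, for small enough $\kappa$, Markov's inequality gives $\Sigma\le\ell/(4r)$ with probability at least $1/2$.
\end{proof}

\subsection{The last round}
Condition on $\mathcal H_{r-1}$ and $\mathcal E_{r-1}$. The queries of the last round are now fixed, and they are the same for $I(y)$ and $I(y')$. As before, discard those that meet $I(a_{r-1})$ or have no live item, and replace the others by their live parts.

Condition further on $a_r$ and $I(a_r)$. The remaining live items belong independently to $I(y)$ with probability
\[
p=1-\exp\big(-(e^y-e^{a_r})/n\big).
\]
They belong to $I(y')$ with the corresponding probability $p'\le1/2$, and
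\[
\frac{p'}p\le\frac{e^{1+5\eps}-1}{e-1}\le1+11\eps.
\]
Let $\Delta$ be the relative entropy between the two conditional laws of the transcript. Lemma \ref{lem:scan} gives
\[
\Delta\le C\eps^2\sum_{Q:\ Q\cap I(a_r)=\emptyset}p|Q|.
\]

For a query $Q$, put $u=e^{a_r}|Q|/n$. Then $p|Q|\le2u$. Given $a_r$, the query misses $I(a_r)$ with probability at most $e^{-u/2}$. Averaging over $a_r$, the expected contribution of $Q$ to the sum is at most
\[
\frac4{\rho_{r-1}}\int_0^\infty2ue^{-u/2}\,\frac{du}u=\frac{16}{\rho_{r-1}}.
\]
Hence $\E[\Delta\mid\mathcal E_{r-1}]\le C\eps^2K/\rho_{r-1}$.

Apply \eqref{eq:BH} conditionally, and then use Jensen's inequality. Together with \eqref{eq:errors} and Lemma \ref{lem:window}, this yields
\[
4\delta\ge\Pr(\mathcal E_{r-1})\cdot\tfrac12\exp\Big(-\frac{C\eps^2K}{\rho_{r-1}}\Big)\ge2^{-r}\exp\Big(-\frac\ell4-\frac{C\eps^2K}{\rho_{r-1}}\Big).
\]
Since $\ell\ge4(r+2)$, it follows that $K\ge cw\rho_{r-1}$. As $\rho_{r-1}\ge\kappa^{r-1}m_{r-1}(K)/4$, this proves \eqref{eq:goal}. \qed

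\section{Concluding remarks}\label{sec:remarks}
Theorem \ref{thm:adaptive} covers the whole parameter range that it names, but Theorem \ref{thm:rounds} has two restrictions. Its constants depend on $r$, and it assumes $w\le n^{1/4}$. We have not determined the round complexity when $\delta$ is so small that deterministic designs compete with random ones.

The authors of \cite{BCH} ask about lower bounds for gap-threshold queries and density tests. At constant accuracy and confidence, nested inputs give such bounds for all queries that are monotone functions of $I$. Take a chain of $m=\lfloor\log(U/L')\rfloor+1$ sets whose sizes double at each step, within a promise $L'\le d\le U$. A monotone query changes its answer at most once along the chain. So $r$ rounds of at most $T$ queries produce at most $(T+1)^r$ transcripts, and $T\ge(2m/3)^{1/r}-1$. Density tests are monotone, and a gap-threshold oracle is allowed to answer as a threshold oracle. The dependence on $\eps$ and $\delta$ in these models is not addressed here.

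\appendix
\section{The Upper Bounds}\label{app:upper}
The ingredients below are familiar: random pools \cite{Bsh,FJO}, extreme random labels \cite{FM}, and counting occupied hash cells \cite{WVT,Che,BHB}. We give the analyses needed to match the lower bounds. Every algorithm stops if it exceeds its budget.

\subsection{Definitions and Preliminary Results}
One query to $[n]$, made in the first round, detects $d=0$. So assume $d\ge1$, and write $y=\ln d$.

\paragraph{Finding.}
If at most $k$ of $M\ge k$ items are defective, they can all be found with $k\log(M/k)+O(k)$ queries. Split the items into $k$ nearly equal groups. In each group, alternate between testing the remaining items and removing one defective by binary search.

\paragraph{Sampling.}
A \emph{query at scale $x$} contains each item independently with probability $1-\exp(-e^{-x})$. It is negative with probability $q=\exp(-e^{y-x})$. If $|x-y|=O(1)$, then $q$ is bounded away from $0$ and $1$, and $d=-e^x\ln q$. By Hoeffding's inequality, $O(w)$ independent queries at scale $x$ estimate $q$ to within a small multiple of $\eps$. They therefore estimate $d$ with relative error $\eps$ and failure probability at most $\delta/3$.

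\paragraph{Hashing.}
Assign the items independently and uniformly to $M\ge2$ cells. By treating each cell as one item, we can find the number $X$ of cells that contain a defective. Given a bound $d\le k\le M$, this costs $k\log(M/k)+O(k)$ queries. The mean of $X$ is $g(d)$, where
\[
g(u)=M\big(1-(1-1/M)^u\big).
\]
We have $g'\ge1/2$ on $[0,M/4]$. Thus, if $(1+\eps)d\le M/4$, the estimate $g^{-1}(X)$ is correct whenever $|X-g(d)|\le\eps d/2$.

Expose the cells of the defectives one at a time. The $i$th increment of the Doob martingale of $X$ is $(1-1/M)^{d-i}$ times the centered indicator that a new cell is occupied. It has absolute value at most $1$ and conditional variance at most $d/M$. Chebyshev's inequality and Freedman's inequality \cite{Fre} give
\begin{equation}\label{eq:hash}
\Pr\big(|X-g(d)|>\eps d/2\big)\le\min\left\{\frac4{\eps^2M},\ 2\exp\left(-\frac{\eps^2d^2}{8d^2/M+4\eps d/3}\right)\right\}.
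\end{equation}

\begin{lemma}\label{lem:rough}
Under the promise $d\le D$, an estimate $x$ with $|x-y|\le C$ can be found with $O(\log\log D+\ell)$ adaptive queries and failure probability at most $\delta/3$.
\end{lemma}
\begin{proof}
Give the items independent exponential labels of mean $1$. Let $e^{-Z}$ be the smallest label of a defective. Then $\Pr(Z-y\le z)=\exp(-e^{-z})$, so $\E e^{|Z-y|/2}$ is a finite absolute constant. One query decides whether $Z>z$. Let $\bar Z$ be $\lceil Z\rceil$ clipped to $[0,\lceil\ln D\rceil]$. Then $|\bar Z-y|\le|Z-y|+1$.

Take $N=\lceil\ell\rceil+2$ independent copies. Find $\bar Z_1$ by binary search. Find each $\bar Z_{i+1}$ by linear search starting at $\bar Z_i$, which takes at most $|\bar Z_{i+1}-\bar Z_i|+2$ queries. By the exponential moment bound, $\sum_i|Z_i-y|\le CN$ except with probability $e^{-N}\le\delta/3$. On this event the linear searches use $O(N)$ queries in total, and the median of the $\bar Z_i$ is within a constant of $y$.
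\end{proof}

\begin{lemma}\label{lem:narrow}
Suppose $y\in[a,a+m]$. Make one query at each scale $a+ih$ for $1\le i\le K$, where $h=m/K$. Let $S$ be the number of positive answers. For every $\lambda>0$, with probability at least $1-2e^{-\lambda}$,
\[
|a+hS-y|\le2h+\sqrt{4+2h(1+\lambda)}.
\]
\end{lemma}
\begin{proof}
Let $W_+$ count the positive answers at scales above $y$. Let $W_-$ count the negative answers at the other scales. Then $|a+hS-y|\le h+h\max\{W_+,W_-\}$.

A query at distance $u$ from $y$ contributes to its count with probability at most $e^{-u}$. So for either count $W$ and any $\theta>0$,
\[
\ln\E e^{\theta W}\le\sum_{i\ge0}\ln(1+e^{\theta-ih})\le\theta+1+\frac1h\int_{-\infty}^\theta\ln(1+e^v)\,dv\le\theta+1+\frac{\theta^2/2+2}h.
\]
Markov's inequality gives $\Pr(hW\ge\theta+h)\le\exp(1+(2-\theta^2/2)/h)$. Take $\theta^2=4+2h(1+\lambda)$.
\end{proof}

\subsection{Proof of the Theorems}
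\begin{proof}[Proof of the upper bound in Theorem \ref{thm:adaptive}]
Finding all the defectives gives the bound $O(D\log(2n/D))$.

For the other bound, use Lemma \ref{lem:rough} to obtain an integer $k\le D$ with $d\le k\le C_1d$, where $C_1$ is an absolute constant. The function $k\log(1+w/k)$ increases with $k$. It therefore suffices to finish with $O(\ell/\eps+k\log(1+w/k))$ queries. Let $B$ be a sufficiently large constant.

If $k\ge w$, use sampling. Its cost is $O(w)=O(k\log(1+w/k))$.

If $B\ell/\eps<k<w$, hash into $M=\lceil Bw\rceil$ cells and output $g^{-1}(X)$. Here $\eps^2M\ge B\ell$ and $\eps d\ge B\ell/C_1$. By \eqref{eq:hash}, the failure probability is at most $\delta/3$. The cost is $O(k\log(1+w/k))$.

In the remaining case, $k<w$ and $k\le B\ell/\eps$. Hash into
\[
M=\left\lceil\frac{ek}\eps\exp\Big(\frac{C_1(\ell+2)}{\eps k}\Big)\right\rceil
\]
cells and output $X$. An error requires $t'=\lfloor\eps d\rfloor+1$ defectives to land in previously occupied cells. This has probability at most
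\[
\binom d{t'}\Big(\frac dM\Big)^{t'}\le\Big(\frac{ed}{\eps M}\Big)^{t'}\le e^{-\ell-2}\le\delta/3.
\]
The cost is $O(\ell/\eps+k\log(1/\eps))$. This is within the required bound, because $1/\eps\le Bw/k$ and $k<w$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sharp}]
Finding the defectives costs $D\log(n/D)+O(D)$ queries. For part (a), we may instead hash into $\lceil D^2/\delta\rceil$ cells, as in \cite{BHB}. Then $X=d$ except with probability $\delta$, and the cost is $D\log(D/\delta)+O(D)$.

For part (b), hash into $M=\lceil4/(\delta\eps^2)\rceil$ cells and output $g^{-1}(X)$. Since $M/D\to\infty$, the first bound in \eqref{eq:hash} proves correctness for every $d\le D$. The cost is $D\log(\eps^{-2}/D)+O_\delta(D)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rounds}]
Initially $y\in[0,L]$. In each of the first $r-1$ rounds, apply Lemma \ref{lem:narrow} to the current interval, with $\lceil K^*\rceil$ queries and $\lambda=\ell+\ln(6r)$. By induction and \eqref{eq:rec}, after round $i$ we have an interval of length $O_r(m_i(K^*))$ that contains $y$, unless one of these applications failed.

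Let $m\ge1$ bound the length of the interval at the start of the last round, so that $m=O_r(m_{r-1}(K^*))$. In this round, make two independent families of queries. The first applies Lemma \ref{lem:narrow} with $\lceil\ell m\rceil$ queries and the same $\lambda$. It locates $y$ to within $O_r(1)$. The second consists of $O_r(w)$ queries at every integer scale within distance $1$ of the interval.

Use the first family to select the integer scale nearest to its estimate of $y$. Apply the sampling estimator to the second family's answers at that scale. The selection is independent of those answers, so no union bound over scales is needed.

The total failure probability is at most $2re^{-\lambda}+\delta/3<\delta$. The number of queries is
\[
O_r\big(K^*+w\,m_{r-1}(K^*)\big)=O_r(K^*).\qedhere
\]
\end{proof}

\end{document}
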